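\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pv}{\mathsf{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Most Powerful Subgroup Identification with\\ Generic Machine Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a randomized trial fails, researchers often use machine learning (ML) to search for a subgroup that benefits. A valid search rarely reports a subgroup whose average treatment effect falls short of a target. Uniform confidence bands and sample splitting both give this guarantee, but it has not been known how powerful a valid search can be. We answer this question for procedures that remain valid given any event describing a failure of the trial. First, a test of the hypothesis that nobody benefits can be made to name a subgroup, with no change in when it rejects, if and only if it keeps its level given every such event. The subgroup is the displacement in a transport that moves the observed data down to null data. Second, the most powerful procedure reports when the likelihood ratio exceeds its nonincreasing $(1-\alpha)$-quantile regression. This extends the Neyman--Pearson lemma to subgroup identification. Third, the same principle gives an exact $p$-value for any smooth ML algorithm that is trained and tested on the same data. The first two results are exact in exponential families and the third in the normal model. The guarantees carry over asymptotically to trials with no outcome model. In a benchmark with $K$ covariate cells, our ML procedure attains the power bound. Sample splitting needs 50\% more patients, and uniform bands need more by a factor of order at least $\sqrt K/\log K$ when some cells are harmed.
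\end{abstract}

\section{Introduction}

Many randomized trials end with no evidence that the treatment works on average. Investigators then ask whether it works for someone, and they increasingly put this question to a machine learning (ML) algorithm. The answer is useful only with a statistical guarantee. The procedure should rarely report a subgroup whose group average treatment effect (GATES) fails to exceed a chosen target.

Several methods offer this guarantee. \citet{li2026} rank individuals by an ML score fitted on separate data and construct a confidence band that is uniform over the cutoff. Sample splitting learns a subgroup on one part of the data and tests it on the rest. Chiseling reveals the data gradually while shrinking a candidate subgroup \citep{cheng2025}. Each method gives up power somewhere, either to multiplicity or to data withheld from learning. Two basic questions remain. How powerful can a valid procedure be? And how much is lost by having to name a subgroup, compared with merely showing that one exists?

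A motivating case is the prostate cancer trial of \citet{byar1980}, which Li and Imai reanalyze. The search for responders in that trial was prompted by a disappointing overall result, and a guarantee should survive this kind of selection. We therefore require the error rate to hold conditionally on any \emph{failure event}, that is, any event that still occurs if the estimated effects are made smaller. The reporting rules of uniform bands, sample splitting and sequential validation all have the level that this requires.

In this paper, we answer both questions exactly for this class of procedures (Section~\ref{sec:method}). Naming the subgroup costs nothing: every test that keeps its level given failure events can report a valid subgroup whenever it rejects (Theorem~\ref{thm:upgrade}). Some restriction of this kind is needed, since other tests can detect responders when no valid procedure can locate them. We then find the most powerful procedure against any prior (Theorem~\ref{thm:np}). It is the Neyman--Pearson test with the constant critical value replaced by a monotone quantile regression.

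Both results rest on one observation. Suppose that, upon rejection, the data $Z$ can be lowered to a point $Y$ that has the null distribution. Then $Z-Y$ is a valid vector of subgroup weights, however it depends on the data. Letting an ML algorithm choose the direction of descent gives an exact test with no sample splitting and no stability condition (Theorem~\ref{thm:flow}). Finally, in a model with many weak effects, we show that this test attains the power bound and we quantify the losses of existing methods (Section~\ref{sec:comparison}).

\paragraph{Related Literature.}
Our work is related to three literatures. The first gives guarantees for a subgroup chosen from data. Its tools include simultaneous inference \citep{li2026,clrs2025}, conditioning on the selection \citep{andrews2024}, repeated splitting and cross-fitting \citep{cddf2025,imai2025,fava2025,fava2026}, and sequential evaluation \citep{luedtke2016,wager2024,jia2024}. We adopt the error criterion of \citet{cheng2025}, the closest work to ours, who improve on splitting under very weak assumptions. \citet{reeve2023} obtain minimax rates for a different, pointwise guarantee under smoothness. To our knowledge, no earlier work identifies a most powerful procedure for the GATES guarantee.

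The second literature tests whether any stratum benefits \citep{gail1985}. In the normal model, a test with a convex and monotone acceptance region names a subgroup by the projection argument of \citet{scheffe1953}. Theorem~\ref{thm:upgrade} needs neither convexity nor monotonicity, and Section~\ref{sec:comparison} shows that dropping monotonicity is essential for power. Our conditional requirement is a multivariate form of the uniform validity of \citet{zhao2019}, in the tradition of relevant subsets \citep{buehler1959}.

Finally, we borrow several tools. The transport comes from the theorem of \citet{strassen1965}, and our change of measure is related to that of \citet{ramer1974}. Theorem~\ref{thm:flow} replaces the straight lines of conditional selective inference \citep{lee2016,fithian2014} by the flow lines of the learner. Conditioning on flow lines appears in \citet{rotskoff2019}, and the random window follows \citet{besag1989}. The leading term of our statistic is the bias correction of \citet{stein1981}, which \citet{chen2025} adapt to selection decisions. Theorem~\ref{thm:continuous} uses the Doob martingale of a test, as do \citet{koning2025}.

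\section{The Proposed Methodology}\label{sec:method}

\subsection{Setup and Assumptions}

The population is divided into $K$ cells before the outcomes are examined. The cells may be covariate strata, bins of one or more ML scores fitted on auxiliary data, or single matched pairs. Cell $k$ has population share $q_k$ and average treatment effect $\tau_k$. A subgroup is a nonzero vector $\omega\in[0,1]^K$, where a member of cell $k$ is included with probability $\omega_k$ by an independent lottery. Its GATES is
\[
\Psi(\omega)=\frac{\sum_kq_k\omega_k\tau_k}{\sum_kq_k\omega_k}.
\]
A union of cells, such as a top group under an ML score, is the case $\omega\in\{0,1\}^K$. The goal is to report a subgroup with $\Psi(\omega)>a$ for a given target $a$.

\begin{assumption}[Distribution of the Cell Statistics]\label{asm:family}
We observe $Z\in\R^K$ with law
\[
\P_\theta(Z\in\ud z)=\exp\{\ip{\theta}{z}-\kappa(\theta)\}\,\gamma(\ud z),\qquad\theta\in\Theta\subseteq\R^K,
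\]
where $\gamma$ is a known probability measure and $0\in\Theta$.
\end{assumption}

The leading case is the \emph{normal model} $Z\sim N(\theta,I_K)$ with $\Theta=\R^K$. It arises from independent normal estimates $\hat\tau_k$ with standard errors $\sigma_k$, by setting $Z_k=(\hat\tau_k-a)/\sigma_k$ and $\theta_k=(\tau_k-a)/\sigma_k$. A nonzero vector $W\geq0$ defines the subgroup $\omega_k\propto W_k/(\sigma_kq_k)$, and
\[
\Psi(\omega)>a\quad\Longleftrightarrow\quad\ip{W}{\theta}>0 .
\]
Section~\ref{subsec:extension} shows that this model describes trials with arbitrary bounded outcomes.

Assumption~\ref{asm:family} also holds exactly for binary outcomes. Let $Z_k$ count the treated successes in cell $k$, and condition on the margins of each $2\times2$ table. Then $\gamma$ is a product of hypergeometric laws and $\theta_k$ is the log odds ratio. In this case $\ip{W}{\theta}>0$ says that the $W$-weighted log odds ratio is positive.

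Inequalities between vectors and monotonicity of functions are coordinatewise. All sets and functions are Borel. We fix $0<\alpha<1$, write $\phi$ and $\Phi$ for the standard normal density and distribution function, and put $z_\alpha=\Phi^{-1}(1-\alpha)$.

\subsection{Subgroup Identification after a Failed Trial}

A \emph{procedure} maps $Z$ and independent randomness to $W\in[0,\infty)^K$, where $W=0$ means that nothing is reported. It is \emph{valid} if
\[
\P_\theta(W\neq0,\ \ip{W}{\theta}\leq0)\leq\alpha\qquad\text{for all }\theta .
\]
A \emph{failure event} is a set $D\subseteq\R^K$ such that $z\in D$ and $y\leq z$ imply $y\in D$. Examples are that the overall effect is not significantly positive, or that no prespecified subgroup is. A procedure is \emph{post-failure valid} if
\begin{equation}\label{eq:pf}
\P_\theta(W\neq0,\ \ip{W}{\theta}\leq0,\ Z\in D)\leq\alpha\,\P_\theta(Z\in D)
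\end{equation}
for all $\theta$ and all failure events $D$. The analyst does not have to specify $D$. Taking $D=\R^K$ gives ordinary validity.

The \emph{reporting function} of a procedure is $r(z)=\P(W\neq0\mid Z=z)$. It is a test of the hypothesis that no cell exceeds the target. At $\theta=0$ every report is an error, so Equation~\eqref{eq:pf} implies
\begin{equation}\label{eq:level}
\int_Dr\,\ud\gamma\leq\alpha\,\gamma(D)\qquad\text{for every failure event }D .
\end{equation}
The following proposition shows that familiar methods satisfy this condition.

\begin{proposition}[Existing Procedures]\label{prop:existing}
In the normal model, let $Z=Z^{(1)}+\dots+Z^{(J)}$ be revealed in stages. Given the earlier stages, the coordinates $Z^{(j)}_k$ are independent $N(t_{jk}\theta_k,t_{jk})$, where $t_{jk}\geq0$ may depend on those stages and $\sum_jt_{jk}=1$. Let $M_0=\alpha$, and let $M_j\geq0$ be a function of the first $j$ stages that is nondecreasing in $Z^{(j)}$ and satisfies
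\[
\E_0(M_j\mid Z^{(1)},\dots,Z^{(j-1)})\leq M_{j-1}.
\]
If a procedure reports with conditional probability at most $M_J$, its reporting function satisfies Equation~\eqref{eq:level}.
\end{proposition}

The proof is given in Appendix~\ref{app:existing}. A uniform band reports when some nonnegative combination of $Z$ exceeds its critical value, which is the case $J=1$. Sample splitting with any learner has $J=2$ and $M_1=\alpha$. Chiseling with one final test has $M_j=\alpha$ until the last stage. Sequential validation with nonnegative weights takes $M_j$ to be the conditional null probability of rejection.

Not every test can be followed by a subgroup, even under ordinary validity.

\begin{proposition}[Detection without Identification]\label{prop:separation}
In the normal model with $K\to\infty$, there are priors on $\theta$ and tests of the hypothesis $\theta\leq0$ whose size tends to zero and whose power tends to one, while every valid procedure reports with probability at most $2\alpha+o(1)$.
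\end{proposition}

The proof is given in Appendix~\ref{app:separation}. We next determine which tests can be followed by a subgroup.

\subsection{Turning a Test into a Subgroup}

Our constructions all use the following inequality.

\begin{lemma}[Transport Inequality]\label{lem:transport}
Under Assumption~\ref{asm:family}, let an event $R$ and a vector $Y$ be generated from $Z$ and independent randomness. Suppose that $Y\leq Z$ on $R$ and that $\P_0(R,\,Y\in B)\leq\alpha\gamma(B)$ for all $B$. Then, for every $\theta$ and every failure event $D$,
\[
\E_\theta\big[\one_R\,\one\{Z\in D\}\,e^{-\ip{Z-Y}{\theta}}\big]\leq\alpha\,\P_\theta(Z\in D).
\]
Consequently, reporting $W=Z-Y$ on $R$ is post-failure valid. This remains true if an arbitrary subgroup is reported on $R\cap\{Y=Z\}$.
\end{lemma}

\begin{proof}
The left side equals $\E_0[\one_R\one\{Z\in D\}e^{\ip{\theta}{Y}-\kappa(\theta)}]$. On $R$, the event $Z\in D$ implies $Y\in D$. The expectation is thus at most $\alpha\int_De^{\ip{\theta}{y}-\kappa(\theta)}\gamma(\ud y)=\alpha\P_\theta(Z\in D)$. Finally, $e^{-\ip{Z-Y}{\theta}}\geq1$ whenever the report is an error.
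\end{proof}

The hypotheses of the lemma concern only the null distribution, whereas its conclusion holds for every $\theta$. Our first theorem shows that such a transport exists whenever the necessary condition holds.

\begin{theorem}[Tests That Can Name a Subgroup]\label{thm:upgrade}
Under Assumption~\ref{asm:family}, a function $r:\R^K\to[0,1]$ is the reporting function of a post-failure valid procedure if and only if it satisfies Equation~\eqref{eq:level}. In that case, the procedure can be taken to have the form in Lemma~\ref{lem:transport}.
\end{theorem}

The proof is given in Appendix~\ref{app:upgrade}. Theorem~\ref{thm:upgrade} reduces subgroup identification to a testing problem. The subgroup needs no multiplicity correction and no held-out data, whatever the number of cells. For example, in the normal model every nondecreasing level-$\alpha$ test qualifies by Proposition~\ref{prop:existing}. The Simes and higher criticism tests can therefore name a subgroup each time they reject. For binary outcomes, the transport is the solution of a finite network flow problem.

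\subsection{The Most Powerful Procedure}

Let $\Pi$ be a prior that weights the alternatives of interest, and put $L(z)=\int e^{\ip{\theta}{z}-\kappa(\theta)}\Pi(\ud\theta)$. The \emph{power} of a procedure is its probability of reporting under $\Pi$, namely $\int rL\,\ud\gamma$. For a valid procedure, the probability of a correct report is within $\alpha$ of the power. The prior affects power only, and never validity. Let $\mathcal G$ denote the nonincreasing $\gamma$-integrable functions $g:\R^K\to[0,\infty]$.

\begin{theorem}[Most Powerful Subgroup Identification]\label{thm:np}
Under Assumption~\ref{asm:family}, the largest power of a post-failure valid procedure is attained and equals
\begin{equation}\label{eq:dual}
\min_{g\in\mathcal G}\int\big\{\alpha g+(L-g)_+\big\}\,\ud\gamma .
\end{equation}
Let $g^*$ be a minimizer. A post-failure valid procedure is most powerful if and only if $\int(\alpha-r)g^*\,\ud\gamma=0$ and, $\gamma$-almost everywhere,
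\[
r(z)=\begin{cases}1&\text{if }L(z)>g^*(z),\\0&\text{if }L(z)<g^*(z).\end{cases}
\]
\end{theorem}

The proof is given in Appendix~\ref{app:np}. The integrand in Equation~\eqref{eq:dual} equals $\alpha L+\alpha(g-L)_++(1-\alpha)(L-g)_+$. Hence $g^*$ is the nonincreasing $(1-\alpha)$-quantile regression of $L$ under $\gamma$ \citep{robertson1988}. Restricting $g$ to constants gives the Neyman--Pearson lemma. The monotone regression discounts the part of the likelihood ratio that comes from low estimates, which is evidence of harm. By Proposition~\ref{prop:existing}, the resulting procedure is at least as powerful against $\Pi$ as every uniform band and every splitting or sequential method described there, whichever learner they use.

\subsection{Learning and Testing on the Same Data}

Computing $g^*$ is difficult when $K$ is large, and researchers usually have an algorithm rather than a prior. We now let the algorithm build the transport. We work in the normal model. A \emph{learner} is a map $v:\R^K\to[0,\infty)^K$ from the data to proposed subgroup weights. It may use covariates and outside information in any way.

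\begin{assumption}[Smooth Learner]\label{asm:smooth}
The learner $v$ is continuously differentiable with bounded derivative.
\end{assumption}

No bound on the size of the derivative is imposed. Any bounded algorithm $v_0$ satisfies Assumption~\ref{asm:smooth} once it is replaced by $v(z)=\E\,v_0(z+\epsilon\xi)$, where $\xi\sim N(0,I_K)$ and $\epsilon>0$ is arbitrary.

Let $F_s$ be the flow of the differential equation $\dot z=v(z)$. It raises the estimates in the cells that the learner currently favors. Define
\[
\delta_v(z)=\ip{v(z)}{z}-\operatorname{div}v(z),\qquad
m_x(s)=\exp\Big\{-\int_0^s\delta_v(F_ux)\,\ud u\Big\}.
\]
Fix a window length $\ell>0$. The \emph{flow procedure} has three steps.
\begin{enumerate}
\item Draw $U$ uniformly from $(0,\ell)$ and compute the starting point $x=F_{-U}(Z)$.
\item Compute $\pv=S_x(U)$, where $S_x(u)=\int_u^\ell m_x(s)\,\ud s\big/\int_0^\ell m_x(s)\,\ud s$.
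\item If $\pv\leq\alpha$, solve $S_x(U')=\pv/\alpha$ for $U'\leq U$ and report $W=\int_{U'}^Uv(F_sx)\,\ud s$.
\end{enumerate}
The reported weights are a mixture of the learner's own outputs, on data sets that lead up to the observed one.

\begin{theorem}[Exact Inference for a Generic Learner]\label{thm:flow}
In the normal model and under Assumption~\ref{asm:smooth}, $\pv$ is exactly uniform at $\theta=0$, and the flow procedure is post-failure valid for every $K$ and $\ell$. Moreover, fix $b\in(0,1)$ and define $W$ for every value of $\pv$ by solving $S_x(U')=\pv^b$ instead. Then, for every $\theta$,
\begin{equation}\label{eq:lcb}
\P_\theta\big\{\ip{W}{\theta}>\log(\alpha b\,\pv^{b-1})\big\}\geq1-\alpha .
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:flow}. For a learner that ignores the data, $\pv$ tends as $\ell\to\infty$ to the $p$-value of the usual full-sample $z$-test. In general, $\delta_v(Z)$ is the in-sample estimate $\ip{v(Z)}{Z}$ less Stein's correction for overfitting, and the flow supplies its exact calibration. An unstable learner can lose power but cannot lose validity. Equation~\eqref{eq:lcb} gives a lower confidence bound when no target is fixed in advance.

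\subsection{Extension to General Outcomes and Covariates}\label{subsec:extension}

We now remove the outcome model. Let $(X_i,Y_i(1),Y_i(0))$, $i\leq n$, be independent draws from the population, and let $T_i$ be independent Bernoulli$(\pi)$ assignments with observed outcome $Y_i=Y_i(T_i)$. For any fixed regression adjustment $\mu$, put
\[
\xi_i=\frac{T_i-\pi}{\pi(1-\pi)}\{Y_i-\mu(X_i)\}-a,\qquad
A_k=\E(\xi_iI_{ik}),\qquad\sigma_k^2=\E(\xi_i^2I_{ik}),
\]
where $I_{ik}$ indicates that unit $i$ is in cell $k$. Then $A_k=q_k(\tau_k-a)$, so $\Psi(\omega)>a$ if and only if $\sum_k\omega_kA_k>0$. The shares $q_k$ may be unknown.

\begin{assumption}[Bounded Outcomes and Nondegenerate Cells]\label{asm:bounded}
We have $|\xi_i|\leq B$ and $\sigma_k^2\geq c_0/K$ for all $k$, where $c_0>0$ is known. Moreover, $\eta=(K^2/n)^{1/6}\leq1/2$.
\end{assumption}

Use $n_0=\lceil\eta^2n\rceil$ units to estimate each $\sigma_k^2$, and let $\hat\sigma_k^2$ be the larger of this sample moment and $c_0/K$. Put $\lambda=n-2n_0$. Let $S_k$ be the sum of $\xi_iI_{ik}$ over a Poisson$(\lambda)$ number of the remaining units, or over all of them if there are too few. With independent standard normal variables $\zeta_k$, define
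\[
Z_k=\frac{S_k/(\hat\sigma_k\sqrt\lambda)+\eta\zeta_k}{\sqrt{1+\eta^2}},\qquad
\hat\theta_k=\sqrt{\frac{\lambda}{1+\eta^2}}\,\frac{A_k}{\hat\sigma_k}.
\]

\begin{theorem}[Guarantee without an Outcome Model]\label{thm:rct}
Under Assumption~\ref{asm:bounded}, the expected total variation distance between the law of $Z$ given $\hat\sigma$ and $N(\hat\theta,I_K)$ is at most $C\eta$, where $C$ depends only on $B$ and $c_0$. Apply any post-failure valid procedure for the normal model to $Z$, and report $\omega_k\propto W_k/\hat\sigma_k$. Then, for every failure event $D$,
\[
\P\{W\neq0,\ \Psi(\omega)\leq a,\ Z\in D\}\leq\alpha\,\P(Z\in D)+2C\eta .
\]
\end{theorem}

The proof is given in Appendix~\ref{app:rct}. When $K=o(\sqrt n)$, both validity and power carry over, uniformly in the population and the learner. The effective sample size is $\lambda/(1+\eta^2)=n\{1-o(1)\}$.

For monotone tests, the cells can be dropped altogether if the covariate distribution $P_X$ is known, as when participants are sampled from a registry. Suppose that outcomes are binary and $\pi=1/2$. Then $\psi_i=(2T_i-1)(2Y_i-1)$ takes the values $\pm1$, and $\tau(x)=\E(\psi_i\mid X_i=x)$ is the conditional average treatment effect.

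\begin{theorem}[Arbitrary Covariates]\label{thm:continuous}
Let $r$ be any test based on $(X_i,\psi_i)_{i\leq n}$ that is nondecreasing in each $\psi_i$ and has level $\alpha$ when $\tau\equiv0$. From the data, $r$ and $P_X$, one can compute a function $\omega$ with values in $[0,1]$ and $\int\omega\,\ud P_X>0$ such that, for every $\tau$,
\[
\P\Big(r\text{ rejects and }\int\omega\tau\,\ud P_X\leq0\Big)\leq\alpha .
\]
\end{theorem}

The proof is given in Appendix~\ref{app:continuous}. This guarantee holds in finite samples and concerns the population GATES. The test may, for example, use the best in-sample fit over an arbitrary class of subgroups.

\section{An Efficiency Comparison}\label{sec:comparison}

We compare the methods in a setting where no single cell reveals a benefit. Consider the normal model with $K\to\infty$ and independent $\theta_k$. With probability $\rho\in[0,1)$ a cell is clearly harmed, with $\theta_k=-M$ for some $M\geq4\sqrt{\log K}$. Otherwise,
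\[
\theta_k\sim N(0,\varsigma^2),\qquad\varsigma^2=2c/\sqrt K,\qquad c>0 .
\]
Since $\theta$ grows as the square root of the trial size, $c$ is proportional to the number of patients. We express power as
\[
\beta(e)=\Phi\big(e\,c\sqrt{1-\rho}-z_\alpha\big),
\]
so that the required number of patients is inversely proportional to the efficiency $e$.

Let $z_0\approx-0.840$ be the negative root of $\int_{z_0}^\infty(z^2-z_0^2)\phi(z)\,\ud z=0$. Define
\[
e^*=|z_0|\sqrt{2\Phi(-z_0)}\approx1.062,\qquad
u(z)=\Big\{z+(1-z_0^2)\frac{\Phi(-z)}{\phi(z)}\Big\}\one\{z>z_0\}.
\]

\begin{theorem}[Efficiency with Many Weak Effects]\label{thm:efficiency}
In this setting, the following statements hold.
\begin{enumerate}
\item[(a)] The largest power of a post-failure valid procedure converges to $\beta(e^*)$. The flow procedure with $v_k(z)=u(z_k)/\sqrt K$ and $\ell=K^{1/4}$ attains this limit.
\item[(b)] Every valid procedure has power at most $\beta(1.163)+o(1)$.
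\item[(c)] Learning $W$ on any fraction of the data by any algorithm, and applying a $z$-test to the rest, has power at most $\beta(1/\sqrt2)+o(1)$.
\item[(d)] If $\rho>0$, every valid procedure with a nondecreasing reporting function has power at most $\alpha+o(1)$. This remains true for all $\varsigma^2\leq-\log(1-\rho)/(2\log K)$.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
Procedure&Efficiency $e$&Relative number of patients\\
\midrule
Flow procedure (most powerful)&$1.062$&$1$\\
Any valid procedure&$\leq1.163$&$\geq0.91$\\
Any single split&$\leq0.708$&$\geq1.50$\\
Any uniform band, $\rho>0$&$0$&$\gtrsim\sqrt K/\log K$\\
\bottomrule
\end{tabular}
\caption{Asymptotic efficiencies implied by Theorem~\ref{thm:efficiency}.}\label{tb:efficiency}
\end{table}

The proof is given in Appendix~\ref{app:efficiency}, and Table~\ref{tb:efficiency} summarizes the result. The flow procedure reaches the bound of Theorem~\ref{thm:np} without knowing $c$ or $\rho$. Part (b) shows that abandoning post-failure validity could save at most 9\% of the patients here. Part (d) applies to a uniform band over any family of subgroups and with any boundary shape. Such a band keeps paying for the harmed cells even after the data have ruled them out.

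\section{Concluding Remarks}

A search for responders that must remain valid after a failed trial is exactly as hard as the corresponding test of whether responders exist. This equivalence yields the most powerful search, and its proof yields an exact way to train and test an ML algorithm on the same data.

The results have limits. Apart from Theorem~\ref{thm:efficiency}(b), our upper bounds on power concern post-failure valid procedures, and we do not characterize the larger class of valid ones. We maximize the probability of a discovery, and not the size or total benefit of the subgroup. The reported subgroup may include only part of a cell, so it can be harder to describe than a single score cutoff. Our comparisons are analytical, and the numerical behavior of the flow procedure remains to be studied. Extending Theorem~\ref{thm:upgrade} to continuous covariates with an unknown distribution is a natural next step.

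\clearpage
\appendix
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}\LARGE\bf Supplementary Appendix\end{center}

\section{Proof of Proposition~\ref{prop:existing}}\label{app:existing}

\begin{proof}
The likelihood ratio of the stages depends on them only through $Z$, so the reporting function is free of $\theta$. Fix a failure event $D$, and let $G_j$ be the null probability of $Z\in D$ given the first $j$ stages. Given these stages, the unrevealed part of $Z$ is centered normal with independent coordinates, and its variances $1-\sum_{i\leq j}t_{ik}$ do not depend on $Z^{(j)}$. Hence $G_j$ is nonincreasing in $Z^{(j)}$.

A nondecreasing and a nonincreasing function of independent variables have nonpositive covariance \citep{harris1960}. Applying this conditionally on the earlier stages gives $\E_0(M_jG_j)\leq\E_0(M_{j-1}G_{j-1})$. Therefore,
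\[
\int_Dr\,\ud\gamma\leq\E_0(M_JG_J)\leq M_0G_0=\alpha\gamma(D).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:separation}}\label{app:separation}

\begin{proof}
Put $s=K^{-1/7}$, and let the $\theta_k$ be independent $N(-s/2,s^2)$. We first construct the test. Define
\[
Q=\sum_k\big\{(Z_k^3-3Z_k)+4s(Z_k^2-1)+4s^2Z_k\big\},
\]
and reject when $Q>K^{4/7}$. We have $\E_\theta Q=\sum_k\theta_k(\theta_k+2s)^2$ and $\operatorname{Var}_\theta Q\leq C\sum_k(1+\theta_k^4)$.

Suppose $\theta\leq0$ and $s\leq1/4$. Then $A=-\E_\theta Q\geq\frac14\sum_{|\theta_k|>1}|\theta_k|^3$, so the variance is at most $C(K+A^{4/3})$. By Chebyshev's inequality, the size is at most
\[
\sup_{A\geq0}\frac{C(K+A^{4/3})}{(K^{4/7}+A)^2}\longrightarrow0 .
\]
Under the prior, $Q$ has mean $\frac{11}{8}Ks^3=\frac{11}{8}K^{4/7}$ and variance $O(K)$. The power thus tends to one.

We next consider a valid procedure. Given $Z$, the $\theta_k$ are independent normal with means $(s^2Z_k-s/2)/(1+s^2)$. With probability tending to one, all $Z_k$ are below $1/(2s)$, and then all these means are negative. On this event, $\ip{W}{\theta}\leq0$ has posterior probability at least $1/2$ for every $W\geq0$. Averaging the validity condition over the prior gives $\alpha\geq\frac12\P(W\neq0)-o(1)$.
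\end{proof}

\section{Proof of Theorem~\ref{thm:upgrade}}\label{app:upgrade}

We use the following form of Strassen's theorem \citep[Theorem~1]{kamae1977}. Let $\mu$ and $\nu$ be finite measures of equal mass on a Polish space with a closed partial order. If $\mu(D)\leq\nu(D)$ for every lower set $D$, then there is a measure on $\{(z,y):y\leq z\}$ with marginals $\mu$ and $\nu$.

\begin{proof}
Necessity follows by setting $\theta=0$ in Equation~\eqref{eq:pf}. For sufficiency, add to $\R^K$ an isolated point $\infty$ that lies above every other point. Define
\[
\mu=r\gamma+\Big(\alpha-\int r\,\ud\gamma\Big)\delta_\infty,\qquad\nu=\alpha\gamma .
\]
The coefficient of $\delta_\infty$ is nonnegative by Equation~\eqref{eq:level} with $D=\R^K$, and both measures have mass $\alpha$. A lower set that contains $\infty$ is the whole space. Every other lower set is a failure event, for which Equation~\eqref{eq:level} gives $\mu(D)\leq\nu(D)$.

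Take the measure provided by Strassen's theorem and discard its part with $z=\infty$. What remains is concentrated on $\{y\leq z\}$, has first marginal $r\gamma$, and has second marginal at most $\alpha\gamma$. Write it as $r(z)\gamma(\ud z)\,k(z,\ud y)$ for a Markov kernel $k$ with $k(z,\{y\leq z\})=1$ for all $z$.

Let $R$ occur with probability $r(Z)$, and on $R$ draw $Y$ from $k(Z,\cdot)$. Report $Z-Y$ if it is nonzero, and $(1,\dots,1)$ otherwise. This procedure has reporting function $r$, and it is post-failure valid by Lemma~\ref{lem:transport}.
\end{proof}

\section{Proof of Theorem~\ref{thm:np}}\label{app:np}

\begin{proof}
By Theorem~\ref{thm:upgrade}, we must maximize $\int rL\,\ud\gamma$ over tests $r$ that satisfy Equation~\eqref{eq:level}. For $g\in\mathcal G$, each set $\{g>t\}$ is a failure event. Integrating over $t$ shows that Equation~\eqref{eq:level} is equivalent to
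\begin{equation}\label{eq:cone}
\int(\alpha-r)g\,\ud\gamma\geq0\qquad\text{for all }g\in\mathcal G .
\end{equation}
Define $H(r,g)=\int\{rL+(\alpha-r)g\}\,\ud\gamma$. Since $\mathcal G$ is a cone, $\inf_gH(r,g)$ equals $\int rL\,\ud\gamma$ if Equation~\eqref{eq:cone} holds and $-\infty$ otherwise. Also, $\max_rH(r,g)$ is the objective in Equation~\eqref{eq:dual}.

The tests form a convex weak-$*$ compact subset of $L^\infty(\gamma)$, and $\mathcal G$ is a convex subset of $L^1(\gamma)$. The function $H$ is affine and continuous in each argument. The minimax theorem of \citet{sion1958} gives $\max_r\inf_gH=\inf_g\max_rH$, where the outer maximum is attained by compactness.

We next show that the infimum is attained. A minimizing sequence is bounded in $L^1(\gamma)$ because $\alpha>0$. By the theorem of \citet{komlos1967}, the Ces\`aro means of a subsequence converge almost everywhere. These means are again minimizing, since the objective is convex. Their pointwise upper limit $g^*$ is nonincreasing, and it is a minimizer by Fatou's lemma.

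Finally, for any test satisfying Equation~\eqref{eq:cone}, the optimal value minus its power equals
\[
\int\big\{(L-g^*)_+-r\,(L-g^*)\big\}\,\ud\gamma+\int(\alpha-r)g^*\,\ud\gamma .
\]
Both terms are nonnegative. They both vanish exactly under the stated conditions.
\end{proof}

\section{Proof of Theorem~\ref{thm:flow}}\label{app:flow}

\begin{proof}
Under Assumption~\ref{asm:smooth}, each $F_s$ is a $C^1$ diffeomorphism of $\R^K$. Let $\phi_K$ be the standard normal density on $\R^K$. By Liouville's formula,
\[
\frac{\ud}{\ud s}\log\big\{\phi_K(F_sx)\det\nabla F_s(x)\big\}=-\ip{F_sx}{v(F_sx)}+\operatorname{div}v(F_sx)=-\delta_v(F_sx).
\]
Hence $\phi_K(F_sx)\det\nabla F_s(x)=\phi_K(x)m_x(s)$. At $\theta=0$, the change of variables $Z=F_Ux$ shows that $(x,U)$ has density $\phi_K(x)m_x(u)/\ell$ on $\R^K\times(0,\ell)$. Given $x$, the variable $U$ therefore has the continuous, strictly decreasing survival function $S_x$. It follows that $\pv$ is uniform and independent of $x$.

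Given $\pv\leq\alpha$, the ratio $\pv/\alpha$ is uniform and independent of $x$. Thus $(x,U')$ has the unconditional law of $(x,U)$, and $Y=F_{U'}x$ has law $\gamma$. This gives $\P_0(\pv\leq\alpha,\,Y\in B)=\alpha\gamma(B)$. Moreover, $Z-Y=W\geq0$ because $v\geq0$ and $U'\leq U$. Lemma~\ref{lem:transport} proves post-failure validity.

For the confidence bound, weight the null distribution by $b\pv^{b-1}$, which has mean one. Under the weighted law, $\pv^b$ is uniform and independent of $x$, so $Y=F_{U'}x$ again has law $\gamma$. Therefore,
\[
\E_\theta\big[b\pv^{b-1}e^{-\ip{W}{\theta}}\big]=\E_0\big[b\pv^{b-1}e^{\ip{\theta}{Y}-\|\theta\|^2/2}\big]=1 .
\]
Markov's inequality gives Equation~\eqref{eq:lcb}.
\end{proof}

\section{Proof of Theorem~\ref{thm:rct}}\label{app:rct}

\begin{proof}
The Poisson count exceeds $n-n_0$ with probability at most $\lambda/n_0^2\leq1/(\eta^4n)\leq\eta^2$. We may therefore assume that enough units are available. The sums $S_k$ are then independent of each other and of $\hat\sigma$. Each is compound Poisson with mean $\lambda A_k$, variance $\lambda\sigma_k^2$, and fourth cumulant at most $\lambda B^2\sigma_k^2$.

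We first couple these sums with normal variables. \citet[Theorem~4.1]{rio2009} shows that, for independent centered summands with total variance one, the squared quadratic Wasserstein distance from their sum to $N(0,1)$ is at most a constant times the sum of their fourth moments. Write $S_k$ as a sum of $m$ independent compound Poisson variables and let $m\to\infty$. After standardization, the sum of fourth moments has limit at most $B^2/(\lambda\sigma_k^2)$. Hence we can write
\[
S_k/\sqrt\lambda=\sqrt\lambda A_k+\sigma_kG_k+R_k,\qquad\E R_k^2\leq CB^2/\lambda,
\]
where the $G_k$ are independent standard normal variables and $(G,R)$ is independent of $\hat\sigma$.

We next control the estimated scales. Since $\E(\hat\sigma_k^2-\sigma_k^2)^2\leq B^2\sigma_k^2/n_0$ and $\hat\sigma_k^2\geq c_0/K$,
\[
\E\Big(\frac{\sigma_k}{\hat\sigma_k}-1\Big)^2\leq\E\frac{(\hat\sigma_k^2-\sigma_k^2)^2}{\hat\sigma_k^2\sigma_k^2}\leq\frac{B^2K}{c_0n_0}.
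\]
Consequently,
\[
\sqrt{1+\eta^2}\,(Z-\hat\theta)=G+e+\eta\zeta,\qquad
e_k=\Big(\frac{\sigma_k}{\hat\sigma_k}-1\Big)G_k+\frac{R_k}{\hat\sigma_k},
\]
and $\E\|e\|^2\leq CK^2/n_0$ because $\lambda\geq n_0$. Conditionally on everything except $\zeta$, deleting $e$ changes the law by at most $\|e\|/\eta$ in total variation. Without $e$, the vector $Z$ is exactly $N(\hat\theta,I_K)$ given $\hat\sigma$. The expected distance is thus at most $CK/(\eta\sqrt{n_0})\leq C\eta$.

Finally, $\Psi(\omega)\leq a$ is equivalent to $\ip{W}{\hat\theta}\leq0$. Apply Equation~\eqref{eq:pf} at $\hat\theta$ conditionally on $\hat\sigma$, and use the total variation bound on each side.
\end{proof}

\section{Proof of Theorem~\ref{thm:continuous}}\label{app:continuous}

\begin{proof}
Let $M_t$ be the expectation of $r$ with the first $t$ observations held fixed and the rest drawn under $\tau\equiv0$. It is computable from $P_X$, and $M_0\leq\alpha$ and $M_n=r$. Since $\psi_t=\pm1$, we can write
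\[
M_t=a_t(X_t)+h_t(X_t)\psi_t,
\]
where $a_t$ and $h_t$ depend on the first $t-1$ observations. We have $\int a_t\,\ud P_X=M_{t-1}$, and $0\leq h_t\leq a_t\leq1$ because $r$ is a nondecreasing test. Put $u_t=h_t/M_{t-1}$, with $u_t=0$ if $M_{t-1}=0$, and let $A(u)=\int u\tau\,\ud P_X$. Under the true $\tau$,
\[
\E(M_t\mid\text{first }t-1\text{ observations})=M_{t-1}\{1+A(u_t)\}\leq M_{t-1}e^{A(u_t)} .
\]
Thus $M_t\exp\{-\sum_{s\leq t}A(u_s)\}$ is a supermartingale. With $w=\sum_tu_t$, we obtain
\[
\E[r\,\one\{A(w)\leq0\}]\leq\E[r\,e^{-A(w)}]\leq\alpha .
\]
Take $\omega=w/\sup_xw(x)$ if $\int w\,\ud P_X>0$, and $\omega\equiv1$ otherwise. In both cases $A(\omega)\leq0$ implies $A(w)\leq0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:efficiency}}\label{app:efficiency}

We begin with a normal approximation for the flow $p$-value.

\begin{lemma}[Approximation of the Flow $p$-value]\label{lem:approx}
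Consider a sequence of problems with $\ell\to\infty$ and $\delta_v(Z)=O_{\P}(1)$. Suppose that $s\mapsto\delta_v(F_sZ)$ has derivative $\Gamma(s)$, and that $\sup_{|s|\leq\ell}|\Gamma(s)-g^2|\to0$ in probability for a constant $g>0$. Then $\pv=\Phi\{-\delta_v(Z)/g\}+o_{\P}(1)$.
\end{lemma}

\begin{proof}
Uniformly over $-U\leq s\leq\ell-U$,
\[
\frac{m_x(U+s)}{m_x(U)}=\exp\Big[-s\,\delta_v(Z)-\frac{s^2}{2}\{g^2+o_{\P}(1)\}\Big].
\]
Both $U$ and $\ell-U$ tend to infinity in probability. Dominated convergence, applied to the numerator and denominator of $S_x(U)$, proves the claim.
\end{proof}

In the rest of this section, norms and inner products of functions are taken in $L^2(\phi)$. Define
\[
f(z)=z^2-1,\qquad h(z)=(z^2-z_0^2)\one\{z>z_0\},\qquad t_0(z)=f(z)-h(z)=\min(z,z_0)^2-1 .
\]
The root $z_0$ exists and is unique, because $y\mapsto\int_y^\infty(z^2-y^2)\phi(z)\,\ud z$ increases from $-\infty$ to $1/2$ on $(-\infty,0]$. The functions $h$ and $t_0$ have mean zero, and $t_0$ is nonincreasing. They are orthogonal because $t_0$ is constant on the support of $h$. Using $f\phi=-(z\phi)'$, we find
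\begin{equation}\label{eq:norm}
\|h\|^2=\ip{h}{f}=2\int_{z_0}^\infty z^2\phi(z)\,\ud z=2z_0^2\Phi(-z_0)=(e^*)^2 .
\end{equation}
In a cell that is not harmed, $Z_k\sim N(0,1+\varsigma^2)$. Its density relative to $\phi$ is $1+K^{-1/2}\{cf+o(1)\}$, with remainder in $L^2(\phi)$.

We now prove the four parts of Theorem~\ref{thm:efficiency}.

\begin{proof}
We first establish the upper bounds in (a) and (b). Condition on the set $\mathcal H$ of harmed cells, whose size is $\{\rho+o_{\P}(1)\}K$. For a nonincreasing $t\in L^2(\phi)$ that is bounded below and has mean zero, define
\[
g(z)=\prod_{k\in\mathcal H}e^{-Mz_k-M^2/2}\prod_{k\notin\mathcal H}\big\{1+t(z_k)/\sqrt K\big\}.
\]
For large $K$, this is a nonincreasing probability density with respect to $\gamma$. By Equation~\eqref{eq:cone}, the reporting function of a post-failure valid procedure is a level-$\alpha$ test of $g\gamma$. The alternative agrees with $g\gamma$ on $\mathcal H$. On the other cells, local asymptotic normality and the Neyman--Pearson lemma \citep[Chapters~7 and~15]{vdv1998} bound the power by
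\begin{equation}\label{eq:lan}
\Phi\big(\sqrt{1-\rho}\,\|cf-t\|-z_\alpha\big)+o(1).
\end{equation}
Taking $t=ct_0$ and using Equation~\eqref{eq:norm} gives the bound $\beta(e^*)$.

For (b), take $t(z)=\epsilon(e^{-\vartheta z-\vartheta^2/2}-1)$ with $\epsilon,\vartheta>0$. Then $g\gamma$ is a mixture of laws with $\theta\leq0$, under which every report is an error. Equation~\eqref{eq:lan} therefore applies to all valid procedures. We have $\ip{f}{t}=\epsilon\vartheta^2$, $\|t\|^2=\epsilon^2(e^{\vartheta^2}-1)$ and $\|f\|^2=2$. Minimizing over $\epsilon$ gives
\[
\|cf-t\|^2=c^2\Big(2-\frac{\vartheta^4}{e^{\vartheta^2}-1}\Big),
\]
which is less than $(1.163\,c)^2$ at $\vartheta^2=1.6$.

We next show that the flow procedure attains $\beta(e^*)$. Direct integration gives $u(z)\phi(z)=\int_z^\infty h\phi$. Since $h$ has mean zero and changes sign once, from negative to positive, $u$ is nonnegative. It satisfies $zu-u'=h$, so it is continuously differentiable. On $z>z_0$ we have $u'(z)=z_0^2+(1-z_0^2)z\Phi(-z)/\phi(z)$, which is bounded. Assumption~\ref{asm:smooth} thus holds, and
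\[
\delta_v(z)=\frac1{\sqrt K}\sum_kh(z_k).
\]
A harmed cell has $Z_k>z_0$ with probability $O(K^{-4})$. The central limit theorem and Equation~\eqref{eq:norm} give
\[
\delta_v(Z)\rightsquigarrow N(c\,g^2,\,g^2),\qquad g^2=(1-\rho)(e^*)^2 .
\]

Coordinates with $Z_k\leq z_0$ are fixed by the flow, and the others stay above $z_0$. Writing $z_k(s)$ for the coordinates of $F_sZ$, we obtain
\[
\Gamma(s)=\frac1K\sum_k2z_k(s)\,u\{z_k(s)\}.
\]
Integration by parts gives $\int2zu\phi=\int h'u\phi=\|h\|^2$, so $\Gamma(0)\to g^2$ in probability. For $|s|\leq K^{1/4}$, each coordinate moves by at most $C(1+|Z_k|)K^{-1/4}$. The derivative of $2zu(z)$ is $O(1+|z|)$, and hence
\[
\sup_{|s|\leq\ell}|\Gamma(s)-\Gamma(0)|\leq CK^{-1/4}\,\frac1K\sum_{k:Z_k>z_0}(1+Z_k^2)=o_{\P}(1).
\]
Lemma~\ref{lem:approx} shows that $\P(\pv\leq\alpha)\to\Phi(cg-z_\alpha)=\beta(e^*)$. On this event $W\neq0$ unless $v(Z)=0$, which has vanishing probability. This proves (a).

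For (c), let the training fraction be $t$, so that the training statistic is $Z^{(1)}\sim N(t\theta,tI_K)$. Normalize the learned weights $w\geq0$ to have unit length. Given $\theta$ and $w$, the test statistic is $N(\sqrt{1-t}\,\ip{w}{\theta},1)$. Condition on $Z^{(1)}$ and $\mathcal H$. For $k\notin\mathcal H$, the $\theta_k$ are independent normal with means $m_k=\varsigma^2Z_k^{(1)}/(1+t\varsigma^2)$ and variances at most $\varsigma^2\to0$. Harmed cells only lower $\ip{w}{\theta}$. By the Cauchy--Schwarz inequality and the law of large numbers,
\[
\ip{w}{\theta}\leq\Big\{\sum_{k\notin\mathcal H}(m_k)_+^2\Big\}^{1/2}+o_{\P}(1)=c\sqrt{2t(1-\rho)}+o_{\P}(1).
\]
The claim follows from $2t(1-t)\leq1/2$.

For (d), put $b=2\sqrt{\log K}$. Let $\nu$ be the part of the law of $Z_k$ on which the cell is not harmed and $|Z_k|\leq b$. Its density is at most $(1-\rho)e^{\varsigma^2b^2/2}\phi\leq\phi$. We can therefore construct independent standard normal variables $Z_k^0$ that equal $Z_k$ on this part. Outside it, $Z_k>Z_k^0$ requires one of three events: the cell is not harmed and $|Z_k|>b$, the cell is harmed and $Z_k>-b$, or $Z_k^0<-b$. Each has probability $o(1/K)$. Thus $Z\leq Z^0$ with probability tending to one. For a nondecreasing reporting function, $\E\,r(Z)\leq\E\,r(Z^0)+o(1)\leq\alpha+o(1)$.
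\end{proof}

\end{document}
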